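# A calculus proof of nonexistence for −Δu = f(u) with nonpositive primitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** López-Martínez and Molino proved that the homogeneous Dirichlet problem for $-\Delta u=f(u)$ in a bounded domain has only the zero solution when $f$ is locally Lipschitz with nonpositive primitive. We prove this in a few lines, using one explicit substitution and the second derivative test at one point. No regularity of the boundary is needed. A variant of the argument shows that continuity of $f$ suffices in dimension $N\ge2$. It does not suffice when $N=1$.

## 1. The theorem and its earlier proof

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a nonempty bounded open set. Let $f:\mathbb R\to\mathbb R$ be continuous, and put $F(s)=\int_0^s f(t)\,dt$. By a *solution* of

$$
-\Delta u=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{P}
$$

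we mean a function $u\in C^2(\Omega)\cap C(\overline\Omega)$ that satisfies (P) pointwise. It may change sign.

**Theorem 1.** *If $f$ is locally Lipschitz and $F\le0$ on $\mathbb R$, then $u\equiv0$ is the only solution of* (P).

This is the main theorem of López-Martínez and Molino [9], who state it for domains of class $C^{1,1}$ and solutions in $C^2(\Omega)\cap C^{1,\alpha}(\overline\Omega)$. A model case is $f(s)=-\lambda\sin s$ with $\lambda>0$.

**Previous results.** For star-shaped domains the conclusion follows from Pohozaev's identity [12]. For $N\ge 2$, Ricceri [13] and Fan [6] treated $f$ with global Lipschitz constant at most $3\lambda_1(\Omega)$. Goubet and Ricceri [7] treated annuli and domains whose boundary has nonnegative mean curvature. After [9], Carmona and Molino [3] proved the analogue for the fractional Laplacian, and Molino and Villegas [11] used Theorem 1 to study $-\Delta u=\lambda u+f(u)$.

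The simplest previous proof of the full theorem that I know is the one in [9], which adapts an argument of Clément and Sweers [4]. It has five steps.

1. The strong maximum principle gives $f(\max u)>0$.
2. The function $f$ is modified above $\max u$, so that it has a next zero and $F$ is negative there.
3. An initial value problem for $-w''=f(w)$ is analysed to show that $0<\inf w<\max u$.
4. The solution $w$ is glued to a constant to form a weak supersolution.
5. Serrin's sweeping principle, with the strong maximum principle for weak supersolutions, gives a contradiction.

Dancer and Schmitt [5] obtained closely related necessary conditions for positive solutions by another route. It uses the existence theory of sub- and supersolutions, and radial symmetry in a ball. For continuous $f$ and the $p$-Laplacian, see Loc and Schmitt [8] and the recent account in [2].

**What is new.** The contribution of this note is the proof in Section 2. It uses the chain rule, the divergence of $\int_0^1 ds/s$, and the fact that $\nabla\varphi=0$ and $\Delta\varphi\le0$ at an interior maximum of a $C^2$ function $\varphi$. It invokes no theorem on ordinary or partial differential equations, needs no truncation of $f$, and treats all dimensions at once. Section 4 is a supplement on continuous $f$ and is not needed for Theorem 1.

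## 2. Proof of Theorem 1

Since $F$ has a maximum at $0$, we have $f(0)=0$, so $0$ is a solution. Suppose that $u\not\equiv0$ is another. Replacing $u$ and $f(s)$ by $-u$ and $-f(-s)$ if necessary, which replaces $F(s)$ by $F(-s)$, we may assume that $M:=\max_{\overline\Omega}u>0$. If $L>0$ is a Lipschitz constant for $f$ on $[0,M]$, then

$$
-2F(s)\le Ls^2\qquad\text{for }0\le s\le M. \tag{1}
$$

For $\varepsilon>0$ define

$$
g(s)=\sqrt{\varepsilon(2M-s)-2F(s)},\qquad v(x)=\int_0^{u(x)}\frac{ds}{g(s)} .
$$

Because $F\le0$, the function $g$ is positive and $C^1$ on $(-\infty,2M)$. Hence $v\in C^2(\Omega)\cap C(\overline\Omega)$, and $v=0$ on $\partial\Omega$. By (1),

$$
\max_{\overline\Omega}v\ \ge\ \int_0^M\frac{ds}{\sqrt{2\varepsilon M+Ls^2}}\ \longrightarrow\ \infty\qquad\text{as }\varepsilon\to0 .
$$

Fix $\varepsilon$ so that $\max v>\operatorname{diam}\Omega$. The coordinate $x_1$ varies by at most $\operatorname{diam}\Omega$ on $\overline\Omega$. So $v(x)-x_1$ is larger at a maximum point of $v$ than anywhere on $\partial\Omega$, and it therefore attains its maximum at some $p\in\Omega$. At this point

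$$
|\nabla v(p)|=1,\qquad \Delta v(p)\le0 .
$$

Taking the divergence of $\nabla u=g(u)\nabla v$ gives

$$
\Delta u=g(u)\,\Delta v+g(u)g'(u)\,|\nabla v|^2 . \tag{2}
$$

Since $gg'=\tfrac12(g^2)'=-f-\varepsilon/2$, it follows that

$$
\Delta u(p)\le -f(u(p))-\varepsilon/2 .
$$

This contradicts (P). ∎

## 3. Where the simplification comes from

Several of the underlying ideas are classical. Comparison with a one-dimensional profile is the idea of [4] and [9]. The integral $\int ds/\sqrt{-2F(s)}$ is the time map of $-w''=f(w)$ at zero energy, and composing it with $u$ is familiar from work on Modica's gradient bound [10, 1]. Subtracting a linear function to obtain an interior point with prescribed gradient is the first step in Alexandrov's maximum principle.

The difference lies in how contact at the boundary is excluded. In [9] the profile must stay positive on the whole line and yet descend below $\max u$. Steps 1–4 serve to construct such a profile. Our profile is the inverse function of $s\mapsto\int_0^s dt/g(t)$. It is monotone and is allowed to cross zero. It only has to climb from $0$ to $M$ over a distance greater than $\operatorname{diam}\Omega$.

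The single term $\varepsilon(2M-s)$ then does three jobs.

- It is **positive**, so the substitution is regular even where $F$ vanishes. In particular, the borderline case $F(M)=0$ needs no separate treatment.
- It is **strictly decreasing**, so the final inequality is strict. The second derivative test thus replaces the strong maximum principle.
- It is **small**, so the climb is slow and the point $p$ is interior.

## 4. Supplement: continuous nonlinearities

The Lipschitz condition was used only to obtain (1). When $N\ge2$ it can be dropped, by using spheres in place of the hyperplanes $x_1=\text{const}$.

**Theorem 2.** *If $N\ge2$, $f$ is continuous and $F\le0$ on $\mathbb R$, then $u\equiv0$ is the only solution of* (P). *For $N=1$ this statement is false.*

*Proof.* Let $N\ge2$. As before, $f(0)=0$, and it suffices to rule out $M:=\max u>0$. If $F\equiv0$ on $[0,M]$, then (1) holds and Section 2 applies. So assume that $F\not\equiv0$ on $[0,M]$.

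Translate $\Omega$ so that $0<|x|\le R$ on $\overline\Omega$ for some $R$, and put $c=(N-1)/R>0$. Write $t_+=\max\{t,0\}$. Choose $\mu>0$ so small that

$$
k(s):=c\sqrt{(-F(s)-\mu)_+}
$$

is not identically zero on $[0,M]$. Then choose $\eta>0$ with $\eta M<\min\{\mu,\int_0^Mk\}$. By the Weierstrass approximation theorem there is a polynomial $Q$ with $Q(0)=0$ and

$$
k-f-\eta<Q'<k-f\qquad\text{on }[0,M].
$$

Integrating the left inequality gives $Q\ge-F-\mu$ on $[0,M]$, and also $Q(M)>0$. The right inequality gives $Q'(0)<0$. So the minimum of $Q$ on $[0,M]$ is negative and is attained at some $a\in(0,M)$. Since $Q'(a)=0$, there is $C>0$ with

$$
0\le Q(s)-Q(a)\le C(s-a)^2\qquad\text{on }[0,M].
$$

We can therefore fix $\delta>0$ so small that

$$
g:=\sqrt{2\,(Q-Q(a)+\delta)}\qquad\text{satisfies}\qquad\int_0^M\frac{ds}{g(s)}>\operatorname{diam}\Omega .
$$

This $g$ is smooth and positive near $[0,M]$. On $[0,M]$ we have $g^2/2\ge Q_+\ge(-F-\mu)_+$, so $k\le cg$. Hence

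$$
gg'=Q'<cg-f\qquad\text{on }[0,M]. \tag{3}
$$

Put $v(x)=\int_0^{u(x)_+}ds/g(s)$. This function is continuous on $\overline\Omega$, is $C^2$ on the open set $\{u>0\}\subset\Omega$, and vanishes outside that set. Since $\max v>\operatorname{diam}\Omega$, the function $v(x)+|x|$ attains its maximum over $\overline\Omega$ at a point $p$ with $u(p)>0$. There

$$
|\nabla v(p)|=1,\qquad \Delta v(p)\le-\frac{N-1}{|p|}\le-c .
$$

By (2) and (3), at $p$ we have $\Delta u\le-c\,g(u)+g(u)g'(u)<-f(u)$. This contradicts (P).

For $N=1$, take $\Omega=(-1,1)$ and $u(x)=(1-x^4)^3$. This function is even and maps $[0,1]$ homeomorphically onto itself. Both $u'$ and $u''$ vanish at $0$ and at $1$. Define $f$ on $[0,1]$ by $f(u(x))=-u''(x)$, and put $f=0$ elsewhere. Then $f$ is continuous and $u$ is a nonzero solution of (P).

The function $F(u)+\tfrac12(u')^2$ has zero derivative and vanishes at $x=1$, so $F(u)=-\tfrac12(u')^2$. Thus $F\le0$ on $[0,1]$, and $F(1)=-\tfrac12u'(0)^2=0$. It follows that $F=0$ outside $[0,1]$, so $F\le0$ on $\mathbb R$. ∎
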